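\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\La}{\Lambda}
\newcommand{\derives}{\Longrightarrow}

\begin{document}

\title{Krull-Schmidt Rings That Are Finite Over Their Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a ring \emph{Krull-Schmidt} if all its finitely presented modules have semiperfect endomorphism rings. We give a necessary and sufficient condition for a ring $\La$ that is module-finite over its center to be Krull-Schmidt, assuming no chain conditions. The problem reduces to algebras over a commutative local ring $R$. We show that it is then governed by a local-global principle over the primes $\p$ for which $R/\p$ is not Henselian. We also prove a converse to the Krull-Schmidt Theorem: if $\La$ is semiperfect and its finitely presented modules decompose uniquely, then $\La$ is Krull-Schmidt.

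Among the consequences: (1) Finitely presented modules over an arbitrary commutative local ring $R$ decompose uniquely if and only if, for each prime $\p$, the domain $R/\p$ is unibranch and either $R/\p$ is Henselian or $R_\p$ is a chain ring. This answers a question of Evans. (2) When $R$ is noetherian, of any dimension, $\La$ is Krull-Schmidt if and only if the division rings attached to the indecomposable finite length $\La_\p$-modules remain division rings over the Henselization of $R$. (3) In the latter case, if $R/\p$ has characteristic zero and is not Henselian, then all the algebras $\La_\p/\p^n\La_\p$ have finite representation type.
\end{abstract}

\maketitle

\section{Preface}
\label{sec:preface}

All rings are unital and all modules are right modules. We write f.g.\ and f.p.\ for finitely generated and finitely presented. An algebra is \emph{finite} if it is f.g.\ as a module over its commutative base ring. Unless stated otherwise, $(R,\m)$ is a commutative local ring, not necessarily noetherian, and $\La$ is a finite $R$-algebra. The residue field at a prime $\p$ is $k(\p)$. The Henselization of $R$ is $R^h$, and $M^h=M\otimes_RR^h$. For a commutative $R$-algebra $A$ we put $\La_A=\La\otimes_RA$. Given $A\to A'$, a $\La_{A'}$-module is \emph{extended from $A$} if it is isomorphic to $M\otimes_AA'$ for a $\La_A$-module $M$.

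\medskip

A module has a \emph{Krull-Schmidt decomposition} if it is a finite direct sum of indecomposable modules, uniquely up to order and isomorphism. By the Krull-Schmidt Theorem, this happens whenever its endomorphism ring is semiperfect. We call a ring \emph{Krull-Schmidt} if all its f.p.\ modules have semiperfect endomorphism rings.

Many sufficient conditions for this property are known. Finite algebras over Henselian local rings are Krull-Schmidt by the work of Azumaya \cite{Az}. First \cite[\S8]{Fi}, extending results of Swan, Bj\"ork and Rowen, proved that semiperfect quasi-$\pi_\infty$-regular rings are Krull-Schmidt, and related this hypothesis to Hensel's Lemma. Conditions of this kind are not necessary. For instance, a commutative \emph{chain ring} (of any two elements, one divides the other) is Krull-Schmidt, simply because matrices over it can be diagonalized.

Much less is known about necessary conditions. Evans \cite{Ev} showed that uniqueness of decompositions can fail over a commutative local ring, proved a partial converse to the Henselian theorem, and asked which local rings have uniqueness (see also \cite[\S3]{As}). Levy and Odenthal \cite{LO} solved the problem for semiprime finite algebras over noetherian rings of dimension one. Torsion-free modules over one-dimensional domains are treated in \cite{AHP}, and the descent of modules from $R^h$ to a noetherian ring $R$ is studied in \cite{FSW}.

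The purpose of this paper is to find necessary and sufficient conditions for all rings that are finite over their center. By Remark \ref{rm:reduction}, it is enough to consider finite algebras over local rings.

\begin{thm}\label{th:main}
Let $\La$ be a finite algebra over a commutative local ring $R$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\La$ is semiperfect and every f.p.\ $\La$-module has a Krull-Schmidt decomposition.
\item[(b)] $\La$ is Krull-Schmidt.
\item[(c)] Every f.p.\ $\La^h$-module is extended from $R$.
\item[(d)] For each prime $\p$ of $R$ such that $R/\p$ is not Henselian, every f.p.\ module over $\La_\p\otimes_RR^h$ is extended from $R_\p$.
\end{enumerate}
\end{thm}

The implication (a)$\derives$(b) is a converse to the Krull-Schmidt Theorem. It fails for general semiperfect rings (Example \ref{ex:puninski}). The main implication is the local-global principle (d)$\derives$(c). Condition (d) never involves the maximal ideal, and the localizations it does involve turn out to be very special. This allows us to make it explicit in the two principal cases. Recall that a local domain is \emph{unibranch} if its integral closure is local.

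\begin{thm}\label{th:comm}
The following are equivalent for a commutative local ring $R$:
\begin{enumerate}
\item[(i)] Every f.p.\ $R$-module has a Krull-Schmidt decomposition.
\item[(ii)] Every element of $R^h$ is the product of a unit and an element of $R$.
\item[(iii)] For each prime $\p$, the domain $R/\p$ is unibranch, and either $R/\p$ is Henselian or $R_\p$ is a chain ring.
\end{enumerate}
\end{thm}

Thus, prime by prime, Hensel's Lemma and diagonalization account for all commutative Krull-Schmidt rings.

For an indecomposable module $V$ of finite length, let $\Delta_V$ be the division ring $\End(V)/\Jac(\End(V))$.

\begin{thm}\label{th:noeth}
Let $\La$ be a finite algebra over a noetherian local ring $R$. Then $\La$ is Krull-Schmidt if and only if
\begin{enumerate}
\item[($*$)] $\Delta_V\otimes_RR^h$ is a division ring for every prime $\p$ of $R$ and every indecomposable $\La_\p$-module $V$ of finite length.
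\end{enumerate}
If this holds and $\La$ is faithful over $R$, then $R/\p$ is unibranch for all $\p$, and Henselian for all $\p$ of height at least $2$.
\end{thm}

Condition ($*$) is automatic at $\p$ when $R/\p$ is Henselian. At the other primes it forces finite representation type, at least in characteristic zero (Proposition \ref{pr:BT}). Our applications include:
\begin{enumerate}
\item[(1)] Over a local ring of dimension at least $2$ that is essentially of finite type over a field, no faithful finite algebra is Krull-Schmidt. Nevertheless, there are non-Henselian Krull-Schmidt regular local rings of every positive dimension.
\item[(2)] The path algebra of a connected acyclic quiver over the localization $\Z_{(p)}$ is Krull-Schmidt exactly when the quiver is Dynkin.
\item[(3)] A criterion for uniqueness of decompositions over non-local commutative noetherian rings of any dimension.
\end{enumerate}

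Section \ref{sec:prelim} collects known tools, and Section \ref{sec:converse} proves the equivalence of (a), (b) and (c). Section \ref{sec:locus} contains the key step: under a suitable hypothesis, primitive polynomials represent units on the locus where an \'etale neighborhood of $R$ does not split. The local-global principle is deduced in Section \ref{sec:LG}. Theorems \ref{th:comm} and \ref{th:noeth} are proved in Sections \ref{sec:comm} and \ref{sec:noeth}. The remaining sections contain counterexamples, applications and open questions.

\section{Preliminaries}
\label{sec:prelim}

The results of this section are essentially known. We include proofs where the literature usually assumes noetherian hypotheses. We freely use that $\Hom(M,-)$ commutes with flat base change when $M$ is f.p., that finite presentation descends along faithfully flat maps, and that a surjective endomorphism of a f.g.\ module over a commutative ring is bijective.

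\begin{remark}\label{rm:reduction}
A semiperfect ring $\Gamma$ that is finite over its center $Z$ is a finite product of finite algebras over local rings. Indeed, write $1=\sum e_i$ with orthogonal idempotents such that each $e_i\Gamma e_i$ is local. By integrality, the image $Z/I_i$ of $Z$ in $e_i\Gamma e_i$ is local, so $I_i$ lies in a unique maximal ideal $\m_i$. As $I_i+I_j$ annihilates $e_i\Gamma e_j$, the latter vanishes when $\m_i\neq\m_j$. Now group the $e_i$ according to $\m_i$. In particular, this applies to Krull-Schmidt rings that are finite over their center.
\end{remark}

By a \emph{neighborhood} of $R$ we mean a local ring
\[S=(R[x]/(f))_{(\m,x)},\qquad f\text{ monic},\quad f(0)\in\m,\quad f'(0)\notin\m .\]
The image of $x$ in $S$ is always denoted by $s$. The maximal ideal of $S$ is $\m S$, and $S/\m S=R/\m$. Each fiber $S\otimes_Rk(\p)$ is a finite product of separable field extensions of $k(\p)$ and is generated by $s$ as an algebra. For the following facts, see \cite{Ra} and \cite[\S18.6]{EGA}.
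\begin{enumerate}
\item[(1)] $R^h$ is a directed union of neighborhoods $S$, and the maps $R\to S\to R^h$ are faithfully flat.
\item[(2)] $(R/I)^h=R^h/IR^h$ for every proper ideal $I$.
\item[(3)] A finite commutative $R^h$-algebra is a finite product of local rings.
\item[(4)] A local domain is unibranch if and only if its Henselization is a domain.
\item[(5)] If $R$ is noetherian, then so is $R^h$, and $R^h\otimes_Rk(\p)$ is a finite product of separable algebraic extensions of $k(\p)$.
\end{enumerate}

For noetherian versions of the next lemma, see \cite[\S3]{FSW}.

\begin{lem}\label{lm:hensel}
(i) Every f.p.\ module over $\La$ or $\La^h$ is a finite direct sum of indecomposables. The ring $\La^h$ is Krull-Schmidt.

(ii) Every f.p.\ $\La^h$-module is a summand of $M^h$ for some f.p.\ $\La$-module $M$.

(iii) Let $M,M'$ be f.p.\ $\La$-modules. If $M^h$ is isomorphic to a summand of $M'^h$, then $M$ is isomorphic to a summand of $M'$.
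\end{lem}

\begin{proof}
(i) The first assertion follows by induction on $\dim_{R/\m}M/\m M$. Let $\varphi$ be an endomorphism of an indecomposable f.p.\ $\La^h$-module. Then $R^h[\varphi]$ is a finite $R^h$-algebra without non-trivial idempotents, hence local. Thus $\varphi$ or $1-\varphi$ is invertible.

(ii) The module is defined over a neighborhood $S$, and hence over $C=R[x]/(f)$, of which $S$ is a localization. So it equals $M\otimes_CR^h$ for a f.p.\ $\La_C$-module $M$. As $C$ is free of finite rank over $R$, the module $M$ is f.p.\ over $\La$. Since $f'(s)$ is a unit, $S$ is a direct factor of $C\otimes_RS=S[x]/(f)$. Therefore $M\otimes_CS$ is a summand of $M\otimes_RS$.

(iii) Let $\alpha:M^h\to M'^h$ and $\beta:M'^h\to M^h$ satisfy $\beta\alpha=1$. Since $R^h=R+\m R^h$, they agree modulo $\m$ with maps $\alpha_0,\beta_0$ defined over $R$. By Nakayama's Lemma, $\beta_0\alpha_0$ is surjective, hence bijective.
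\end{proof}

The following is a form of flat gluing; compare \cite{MB} and \cite{LO}.

\begin{lem}\label{lm:glue}
Let $A\to A'$ be a faithfully flat map of commutative rings. Let $\Sigma\subseteq A$ be a multiplicative set such that $A/cA\to A'/cA'$ is bijective for all $c\in\Sigma$. Let $\Gamma$ be an $A$-algebra and $N$ a module over $\Gamma\otimes_AA'$. If $N_\Sigma$ is extended from $A_\Sigma$, then $N$ is extended from $A$.
\end{lem}

\begin{proof}
Write $N_\Sigma=M'\otimes_AA'$ and regard $M'$ as a $\Gamma$-submodule of $N_\Sigma$. Let $M$ be its preimage in $N$. Let $T$ and $T'$ be the kernel and cokernel of $N\to N_\Sigma$. We have exact sequences
\[0\to T\to M\to M'\to T',\qquad 0\to T\to N\to N_\Sigma\to T'.\]
Tensor the first with $A'$ and map it to the second by multiplication. Since $T$ and $T'$ are unions of $A'/cA'$-modules with $c\in\Sigma$, the maps $T\otimes_AA'\to T$ and $T'\otimes_AA'\to T'$ are bijective. The Five Lemma gives $M\otimes_AA'\cong N$.
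\end{proof}

A polynomial over a commutative ring $A$ is \emph{primitive} if its coefficients generate the unit ideal. We say that $A$ satisfies the \emph{primitive criterion} if every primitive polynomial in finitely many variables takes a unit value on $A$. It is enough to check this in one variable: substitute $x^{n^i}$ for the $i$-th variable, with $n$ large. Semilocal rings with infinite residue fields satisfy the criterion. The next lemma goes back to Estes and Guralnick \cite{EG}.

\begin{lem}\label{lm:iso}
Assume $A$ satisfies the primitive criterion. Let $M,N$ be f.p.\ modules over a finite $A$-algebra $\Gamma$. If $M\otimes_AA'\cong N\otimes_AA'$ over $\Gamma\otimes_AA'$ for some faithfully flat commutative $A$-algebra $A'$, then $M\cong N$.
\end{lem}

\begin{proof}
Write the isomorphism as $\sum\varphi_i\otimes a_i$ with $\varphi_i\in\Hom_\Gamma(M,N)$. Let $I\subseteq A[x_1,\dots,x_n]$ be the zeroth Fitting ideal of the cokernel of $\sum x_i\varphi_i$, regarded as a f.g.\ module over this polynomial ring. A specialization of $\sum x_i\varphi_i$ is surjective exactly when $I$ specializes to the unit ideal. This happens at $x_i=a_i$. By faithful flatness, there are $g_1,\dots,g_l\in I$ whose coefficients together generate $A$. The polynomial $\sum z_jg_j(x)$ takes a unit value, so there is a surjection $M\to N$. By symmetry there is a surjection $N\to M$. Their composition is bijective, so $M\cong N$.
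\end{proof}

\section{A Converse to the Krull-Schmidt Theorem}
\label{sec:converse}

In this section we prove the first part of Theorem \ref{th:main}.

\begin{prp}\label{pr:abc}
Conditions (a), (b) and (c) of Theorem \ref{th:main} are each equivalent to:
\begin{enumerate}
\item[(c$'$)] $M^h$ is indecomposable for every indecomposable f.p.\ $\La$-module $M$.
\end{enumerate}
\end{prp}

\begin{proof}
The implication (c$'$)$\derives$(c) follows from parts (i) and (ii) of Lemma \ref{lm:hensel}, and the converse follows from part (iii). If $\End(M^h)$ is local, then so is $\End(M)$, by faithful flatness. Hence (c$'$)$\derives$(b). The Krull-Schmidt Theorem gives (b)$\derives$(a).

It remains to prove (a)$\derives$(c$'$). Let $M$ be an indecomposable f.p.\ module. We first claim that some indecomposable summand $N$ of $M^h$ is not a summand of $M'^h$ for any indecomposable f.p.\ module $M'\not\cong M$. Otherwise, $M^h$ is a summand of $(\bigoplus M'_i)^h$ for finitely many such modules $M'_i$. Then $M$ is a summand of $\bigoplus M'_i$ by Lemma \ref{lm:hensel}(iii), contradicting (a).

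Write $M^h=N\oplus Y$. We must show that $Y=0$. The decomposition comes from a decomposition $M\otimes_RS=N_0\oplus Y_0$ over some neighborhood $S$. Put $a=f(0)\in\m$. Then $aS=sS$, so $S=R+aS$, and hence $R/a^nR=S/a^nS$ for all $n$.

Let $J=\Jac(\La)$. Note that $\m\La\subseteq J$ and that $J/\m\La$ is nilpotent. The module $Y_0/Y_0J$ has finite length over the semiperfect ring $\La$, so it has a projective cover $P$. Put $F=P\otimes_RS$. By Nakayama's Lemma, $Y_0\cong F/K$ with $K\subseteq FJ$, and $K$ is f.g. Define
\[Y_1=F/aK.\]
After inverting $a$, the module $N_0\oplus Y_1$ becomes isomorphic to $M\otimes_RS$. By Lemma \ref{lm:glue}, it is extended from a f.p.\ $\La$-module $M_1$.

Now $N$ is a summand of $M_1^h$, so by the choice of $N$, the module $M$ is a summand of $M_1$. Thus $N\oplus Y$ is a summand of $N\oplus Y_1^h$. Since $\La^h$ is Krull-Schmidt, $Y$ is a summand of $Y_1^h$. Both modules reduce to $P/PJ$ modulo $J$, so the complement vanishes and $Y\cong Y_1^h$. The natural surjection $Y_1^h\to Y$ is therefore bijective. This means that $K=aK$, so $K=0$.

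We have shown that $Y\cong P^h$. By Lemma \ref{lm:hensel}(iii), $P$ is a summand of $M$. It is a proper summand since $N\neq0$. Hence $P=0$ and $Y=0$.
\end{proof}

\section{The Non-Split Locus of a Neighborhood}
\label{sec:locus}

Throughout this section, $S$ is a fixed neighborhood of $R$ and
\[\Sigma=\{c\in R\,:\,S=R+cS\}.\]
This set is multiplicative, and $R/cR=S/cS$ for $c\in\Sigma$. By Lemma \ref{lm:glue}, descent from $S$ to $R$ can be tested after inverting $\Sigma$. We first identify $\Spec R_\Sigma$ with the set of primes at which the fiber of $S$ is non-trivial.

\begin{lem}\label{lm:sigma}
(i) $f(r)\in\Sigma\cap\m$ for all $r\in\m$.

(ii) For a prime $\p$ of $R$, the following are equivalent: $\p$ meets $\Sigma$; $R/\p=S/\p S$; $S\otimes_Rk(\p)=k(\p)$.
\end{lem}

\begin{proof}
(i) We have $f(r)=(r-s)u$ with $u\equiv f'(0)$ modulo $\m S$, so $f(r)S=(s-r)S$. The ring $S/(s-r)S$ is the localization of $R/f(r)R$ at its maximal ideal, which is $R/f(r)R$ itself.

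(ii) Only the implication from the last condition to the first needs proof. By flatness, $S/\p S$ embeds in $S\otimes_Rk(\p)=k(\p)$. Thus $\beta s\equiv\alpha$ modulo $\p S$ for some $\alpha\in R$ and $\beta\in R\setminus\p$. By faithful flatness, $\alpha\in\beta R+\p$. It follows that $s-r\in\p S$ for some $r\in R$. Then $r\in\m$ and $f(r)\in\p S\cap R=\p$. Now apply (i).
\end{proof}

In particular, $R/\p$ is non-Henselian if and only if $\p\cap\Sigma=\emptyset$ for some neighborhood $S$. Also, if $\p\cap\Sigma=\emptyset$ and the fiber $S\otimes_Rk(\p)$ is a field, then the image of $s$ in this field lies outside $k(\p)$.

The next proof combines two facts. The element $s$ can be approximated by elements of $R$ modulo any $c\in\Sigma$, and yet it has a distinct conjugate at every prime of $R_\Sigma$. The descent on the order of derivatives was suggested by an argument of Dawson and Feinstein \cite{DF} for Banach algebras.

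\begin{thm}\label{th:primitive}
Assume that $S\otimes_Rk(\p)$ is a field for every prime $\p$ disjoint from $\Sigma$. Then $R_\Sigma$ satisfies the primitive criterion.
\end{thm}

\begin{proof}
After clearing denominators, we are given $g\in R[x]$ whose coefficients generate an ideal meeting $\Sigma$. Write $g(t+x)=\sum_i g_i(t)x^i$. For $t\in S$, let $I_j(t)$ be the ideal of $S$ generated by $g_0(t),\dots,g_j(t)$. For large $j$, the ideal $I_j(0)$ meets $\Sigma$. We will prove:
\begin{quote}
If $j\geq1$ and $I_j(t)$ meets $\Sigma$ for some $t\in R$, then $I_{j-1}(t')$ meets $\Sigma$ for some $t'\in R$.
\end{quote}
This yields $t\in R$ such that $g(t)S$ meets $\Sigma$. Then $g(t)\in\Sigma$, as required.

Let $c\in I_j(t)\cap\Sigma$ and $a=f(0)\in\Sigma\cap\m$, and put
\[y=t+acs\in S.\]
We claim that $I_{j-1}(y)$ meets $\Sigma$. Otherwise, it lies in a prime $\mathfrak P$ of $S$ disjoint from $\Sigma$. Let $\p=\mathfrak P\cap R$. We work in an algebraic closure of the field $k(\mathfrak P)=S\otimes_Rk(\p)$. There $(x-y)^j$ divides $g$. The element $s$ is separable over $k(\p)$ and does not belong to $k(\p)$, so it has a conjugate $s'\neq s$. Then $y'=t+acs'$ is a conjugate of $y$ distinct from $y$. Since $g$ has coefficients in $k(\p)$, it is also divisible by $(x-y')^j$.

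Let $D=(S/\mathfrak P)[s']$. This domain is finite over $S/\mathfrak P$, because $f(s')=0$. The monic polynomial
\[(x-acs)^j(x-acs')^j\]
divides $g(t+x)$ in $D[x]$ and is congruent to $x^{2j}$ modulo $acD$. Hence $g_i(t)\in acD$ for all $i<2j$, and in particular for all $i\leq j$. Therefore $c\in acD$. As $c\neq0$ in $D$, the element $a$ is a unit of $D$. This is impossible, since $a$ is a non-unit of $S/\mathfrak P$ and $D$ is an integral extension. The claim follows.

Choose $c'\in I_{j-1}(y)\cap\Sigma$. Since $ac'\in\Sigma$, there is $t'\in R$ with $t'\equiv y$ modulo $ac'S$. Then $c'\in I_{j-1}(t')+ac'S$. As $1+aS$ consists of units, $c'\in I_{j-1}(t')$.
\end{proof}

To glue modules on $\Spec R_\Sigma$, we will need the primitive criterion on its principal open subsets as well. The criterion does not pass to localizations in general. It does so under a further hypothesis, which for domains is known as the quasi-Pr\"ufer property.

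\begin{lem}\label{lm:propagate}
Let $B$ be a commutative ring satisfying the primitive criterion. Assume that for each prime $\p$ of $B$, every prime of $B[x]$ contained in $\p B[x]$ has the form $\q B[x]$. Let $C$ be a commutative $B$-algebra such that all the residue field extensions of $\Spec C\to\Spec B$ are algebraic. Then $C$ satisfies the primitive criterion.
\end{lem}

\begin{proof}
Let $g\in C[x]$ be primitive and let $J$ be the kernel of $B[x]\to C[x]/(g)$. Suppose $J\subseteq\p B[x]$ for a prime $\p$. Choose a prime minimal over $J$ inside $\p B[x]$. It has the form $\q B[x]$. By minimality, it is the contraction of a prime $\mathfrak Q$ of $C[x]/(g)$. Since $g$ is primitive, the image of $x$ in $k(\mathfrak Q)$ is algebraic over the corresponding residue field of $C$, and hence over $k(\q)$. But $k(\mathfrak Q)$ contains the rational function field $k(\q)(x)$, a contradiction.

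Thus there are $G_1,\dots,G_r\in J$ whose coefficients together generate $B$. For large $n$, the polynomial $G=\sum x^{ni}G_i\in J$ is primitive. Choose $t\in B$ such that $G(t)$ is a unit. As $g$ divides $G$ in $C[x]$, the element $g(t)$ is a unit of $C$.
\end{proof}

\section{The Local-Global Principle}
\label{sec:LG}

In this section we complete the proof of Theorem \ref{th:main}. The implication (c)$\derives$(d) holds because every f.p.\ module over $\La_\p\otimes_RR^h$ is the localization of a f.p.\ $\La^h$-module.

Assume (d). We may suppose that $\La\neq0$ and, after replacing $R$ by $R/\ann_R\La$, that $\La$ is faithful. Fix a neighborhood $S$, let $\Sigma$ be as in Section \ref{sec:locus}, and put $B=R_\Sigma$. We identify the primes of $B$ with the primes of $R$ disjoint from $\Sigma$. Condition (d) applies to each of them. Write $S_\p=S\otimes_RR_\p$.

\begin{lem}\label{lm:integral}
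Let $\p$ be a prime of $B$. Then:
\begin{enumerate}
\item[(i)] $L=S\otimes_Rk(\p)$ is a field.
\item[(ii)] For all $\varphi,\psi\in R_\p$, the element $y=\psi+s\varphi$ of $S_\p$ satisfies a relation
\[\varphi^n+b_1y\varphi^{n-1}+\dots+b_ny^n=0,\qquad b_i\in S_\p .\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, some $y\in S_\p$ maps to a non-trivial idempotent of $L$, and hence of $F=R^h\otimes_Rk(\p)$. The module $(\La_\p\otimes_RR^h)/(y)$ is extended from $R_\p$, so its reduction modulo $\p$ is a free $F$-module. This reduction is non-zero, because $\La\otimes_Rk(\p)\neq0$, and it is killed by $y$. This is a contradiction.

(ii) Put $\La'=\La\otimes_RS_\p$. By (d), we have $(\La_\p\otimes_RR^h)/(y)\cong M\otimes_RR^h$ for a f.p.\ $\La_\p$-module $M$. Let $I$ be the annihilator of $M$ in $\La_\p$. Since $M$ is f.g.\ over $R_\p$, its annihilator commutes with flat base change. Thus $y$ and $I$ generate the same ideal of $\La_\p\otimes_RR^h$. By faithful flatness, $y\La'=I\La'$.

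Let $W$ be the $R_\p$-submodule of $\La_\p/I$ generated by the images $\bar\varphi,\bar\psi$ of $\varphi,\psi$. By flatness, $\bar\psi\otimes1+\bar\varphi\otimes s=0$ in $W\otimes_RS$. The same relation holds in $(W/\p W)\otimes_{k(\p)}L$. Since $1,s\in L$ are linearly independent over $k(\p)$, we get $W=\p W$, so $W=0$.

Therefore $\varphi\in I$ and $\varphi\La'\subseteq y\La'$. As $\La'$ is a faithful f.g.\ $S_\p$-module, the determinant trick gives the required relation.
\end{proof}

\begin{lem}\label{lm:quasi}
Let $\p$ be a prime of $B$. Then every prime $Q\subseteq\p B[x]$ of $B[x]$ has the form $\q B[x]$.
\end{lem}

\begin{proof}
Let $\q=Q\cap B$ and suppose $Q\neq\q B[x]$. Put $A=R_\p/\q R_\p$ and $K=k(\q)$. Localizing $B[x]/Q$ at $\p$ gives a domain $A[\xi]$ with $\xi$ algebraic over $K$. The ideal $\p A[\xi]$ is prime, with residue field $k(\p)(x)$. Choose a valuation ring $O$ of $K(\xi)$ that contains $A[\xi]$ and is centered on this prime.

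The residue field of $O$ is transcendental over $k(\p)$ and algebraic over the residue field of $O\cap K$. Hence some $z\in O\cap K$ has a residue that is transcendental over $k(\p)$. Taking residues defines a homomorphism $A[z]\to k(\p)[X]$ with $z\mapsto X$. Tensoring with $S$ and then sending $X$ to $-s$, we get a homomorphism
\[\theta:A[z]\otimes_RS\to S\otimes_Rk(\p),\qquad\theta(z+s)=0.\]

Write $z=\psi/\varphi$ with $\varphi,\psi\in R_\p$ and $\varphi\notin\q R_\p$. Divide the relation of Lemma \ref{lm:integral}(ii) by $\varphi^n$ in $K\otimes_RS$. This gives
\[1+b_1(z+s)+\dots+b_n(z+s)^n=0.\]
By flatness, $A[z]\otimes_RS$ is a subring of $K\otimes_RS$, so the equation holds in that subring. Applying $\theta$ yields $1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to deduce (c). Every f.p.\ $\La^h$-module has the form $N'=N\otimes_SR^h$, where $S$ is a neighborhood and $N$ is a f.p.\ $\La_S$-module. We use the above notation for this $S$.

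By Lemma \ref{lm:integral}(i) and Theorem \ref{th:primitive}, $B$ satisfies the primitive criterion. By Lemmas \ref{lm:quasi} and \ref{lm:propagate}, so do the rings $S_\Sigma$, $B_c$ and $B_c\otimes_RR^h$ for all $c\in B$. Hence Lemma \ref{lm:iso} applies over each of them.

Call $c\in B$ \emph{good} if $N'\otimes_RB_c$ is extended from $B_c$. By (d) and finite presentation, each prime of $B$ omits some good element. We claim that the good elements form an ideal.

Let $c_1,c_2$ be good and let $c\in c_1B+c_2B$. Then $\Spec B_c$ is covered by the open sets $\Spec B_{cc_i}$. Choose f.p.\ modules $M_i$ over $\La\otimes_RB_{cc_i}$ with $M_i\otimes_RR^h\cong N'\otimes_RB_{cc_i}$. Their localizations over $B_{cc_1c_2}$ become isomorphic after tensoring with $R^h$. By Lemma \ref{lm:iso}, these localizations are already isomorphic. Thus $M_1$ and $M_2$ glue to a f.p.\ module $M$ over $\La\otimes_RB_c$. The modules $M\otimes_RR^h$ and $N'\otimes_RB_c$ are isomorphic after inverting either $c_1$ or $c_2$. By Lemma \ref{lm:iso} over $B_c\otimes_RR^h$, they are isomorphic. This proves the claim.

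It follows that $1$ is good. So there is a f.p.\ $\La_B$-module $M$ such that $M\otimes_RS$ and $N_\Sigma$ become isomorphic after base change along $S\to R^h$. By Lemma \ref{lm:iso} over $S_\Sigma$, we have $M\otimes_RS\cong N_\Sigma$. Lemma \ref{lm:glue} now shows that $N$, and hence $N'$, is extended from $R$.
\end{proof}

\section{Commutative Rings}
\label{sec:comm}

We now take $\La=R$. Condition (ii) of Theorem \ref{th:comm} is a form of Weierstrass preparation. Flat extensions with such a property, including Henselizations of noetherian rings, were studied by Cuong \cite{Cu}.

\begin{proof}[Proof of Theorem \ref{th:comm}]
(i)$\derives$(ii): Let $y\in R^h$. By Theorem \ref{th:main}, $R^h/yR^h\cong M^h$ for a f.p.\ module $M$. Taking annihilators gives $yR^h=IR^h$ with $I=\ann M$. Write $y=\sum a_iu_i$ with $a_i\in I$ and $u_i\in R^h$, and write $a_i=yv_i$. Then $y(1-\sum u_iv_i)=0$. Hence either $y=0$, or some $v_i$ is a unit and $y=v_i^{-1}a_i$.

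(ii)$\derives$(iii): Since $\p R^h\cap R=\p$, condition (ii) implies that $\p R^h$ is prime. So $R/\p$ is unibranch. Suppose $R_\p$ is not a chain ring. Then there are $a,b\in R$ such that both $(aR:b)$ and $(bR:a)$ lie in $\p$. Given $y\in R^h$, write $a+by=uc$ with $u$ a unit and $c\in R$. By faithful flatness, $c=\alpha a+\beta b$ for some $\alpha,\beta\in R$. Thus
\[a(1-u\alpha)=b(u\beta-y).\]
By flatness, $1-u\alpha\in(bR:a)R^h\subseteq\p R^h$, and likewise $u\beta-y\in\p R^h$. Hence $\alpha$ is a unit and $y\equiv\alpha^{-1}\beta$ modulo $\p R^h$. So $R^h/\p R^h=R/\p$, and $R/\p$ is Henselian.

(iii)$\derives$(i): We verify condition (d) of Theorem \ref{th:main}. Each fiber $R^h\otimes_Rk(\q)$ is a domain integral over $k(\q)$, hence a field. So the primes of $R^h$ are exactly the ideals $\q R^h$, and $A'=R_\p\otimes_RR^h$ is local for every $\p$.

Suppose $R/\p$ is not Henselian, so that $R_\p$ is a chain ring. Then every f.p.\ $R_\p$-module is a finite direct sum of modules $R_\p/dR_\p$. By Lemma \ref{lm:hensel}(ii), any f.p.\ $A'$-module $N$ is a summand of a finite direct sum of modules $A'/dA'$ with $d\in R_\p$. The non-zero ones among these have local endomorphism rings. By the Krull-Schmidt Theorem, $N$ is a direct sum of some of them, so it is extended from $R_\p$.
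\end{proof}

\section{Algebras Over Noetherian Rings}
\label{sec:noeth}

In this section $R$ is noetherian. We begin with a lemma that reduces questions on endomorphism rings to modules of finite length; compare \cite{Gu}.

\begin{lem}\label{lm:AR}
Let $M$ be a f.g.\ $\La_\p$-module. For large $n$, the $R_\p$-algebras $\End(M)$ and $\End(M/\p^nM)$ are isomorphic modulo their Jacobson radicals.
\end{lem}

\begin{proof}
A presentation of $M$ identifies $\End(M)$ with the kernel of an $R_\p$-linear map $d:M^k\to M^l$. An endomorphism of $M/\p^nM$ is represented by some $v\in M^k$ with $d(v)\in\p^nM^l$. For large $n$, the Artin-Rees Lemma gives $\p^nM^l\cap d(M^k)\subseteq d(\p M^k)$. So $v$ is congruent modulo $\p$ to an element of $\ker d$. Hence the two algebras have the same image in $\End(M/\p M)$. By Nakayama's Lemma, both kernels lie in the respective radicals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noeth}]
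Suppose $\La$ is Krull-Schmidt and let $V$ be as in ($*$). The ring $\Delta_V\otimes_RR^h$ is semisimple, and it is the quotient of $\End(V\otimes_RR^h)$ by a nilpotent ideal. If it is not a division ring, then $V\otimes_RR^h$ decomposes. By Theorem \ref{th:main}(c),
\[V\otimes_RR^h\cong(W_1\oplus W_2)\otimes_RR^h\]
for non-zero $\La_\p$-modules $W_1,W_2$ of finite length. The composition map
\[\Hom(V,W_i)\otimes_R\Hom(W_i,V)\to\End(W_i)\]
is surjective after tensoring with $R^h$, hence surjective. So $W_i$ is a summand of a power of $V$, and is therefore itself a power of $V$. Comparing lengths gives a contradiction. This proves ($*$).

Conversely, assume ($*$). We may assume that $\La$ is faithful. For each prime $\q$, the fiber $R^h\otimes_Rk(\q)$ embeds in $\Delta_V\otimes_RR^h$, where $V$ is a simple $\La_\q$-module. So all the fibers are fields, and every $R/\q$ is unibranch.

Let $\p$ be a prime with $R/\p$ non-Henselian. Put $A=R_\p$ and $A'=A\otimes_RR^h$. By going-down, $A'$ is local with maximal ideal $\p A'$. We first show that $\dim A\leq1$. Choose a neighborhood $S$ with $\p\cap\Sigma=\emptyset$. By Lemma \ref{lm:sigma}, the image of $s$ in the fiber over $\q$ lies outside $k(\q)$ for every $\q\subseteq\p$. If $\p$ had height at least $2$, we could choose $\alpha,\beta\in\p$ such that no prime of height at most $1$ contains both. The non-unit $\alpha+\beta s$ lies in a prime of $A'$ of height at most $1$. The contraction $\q$ of that prime has height at most $1$. Since $s\notin k(\q)$, both $\alpha$ and $\beta$ lie in $\q$, a contradiction. This also proves the last assertion of the theorem.

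We now verify condition (d) at $\p$. Let $N$ be a f.g.\ $\La_{A'}$-module. By Lemma \ref{lm:hensel}(ii), it is a summand of $M\otimes_AA'$ for a f.g.\ $\La_A$-module $M$. Put $E=\End(M)$ and $E'=E\otimes_AA'$. Then $N\cong P\otimes_{E'}(M\otimes_AA')$ for a f.g.\ projective $E'$-module $P$. It suffices to show that $P$ is extended from $A$. By Lemma \ref{lm:AR} and ($*$), we have:
\begin{enumerate}
\item[($**$)] For each $\q\subseteq\p$, the ring $(E_\q/\Jac(E_\q))\otimes_AA'$ is semisimple and all its simple modules are extended from $A_\q$.
\end{enumerate}

If $\q$ is minimal, then $E_\q$ is artinian. Taking projective covers, ($**$) shows that $P_\q$ is extended from $A_\q$. This settles the case $\dim A=0$.

Suppose $\dim A=1$, and let $c$ be a parameter of $A$. Then $A_c$ is the product of the localizations at the minimal primes. Hence $P_c\cong W\otimes_AA'$ for a f.g.\ $E_c$-module $W$. Let $\widehat A$ and $\widehat{A'}$ be the completions. The ring $E\otimes_A\widehat A$ is semiperfect. By ($**$) for $\q=\p$, it has a f.g.\ projective module $U$ with
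\[U\otimes_{\widehat A}\widehat{A'}\cong P\otimes_{A'}\widehat{A'}.\]
The modules $U_c$ and $W\otimes_A\widehat A$ become isomorphic under the faithfully flat base change $\widehat A_c\to\widehat{A'}_c$. The ring $\widehat A_c$ is artinian with infinite residue fields, so they are isomorphic by Lemma \ref{lm:iso}. Apply Lemma \ref{lm:glue} to $A\to\widehat A$ and the powers of $c$. It gives $U\cong P_0\otimes_A\widehat A$ for a f.g.\ $E$-module $P_0$.

Now $P_0\otimes_AA'$ and $P$ have isomorphic completions. The residue field of $A'$ is infinite, since $\p\neq\m$. By Lemma \ref{lm:iso}, $P\cong P_0\otimes_AA'$.
\end{proof}

The next proposition uses two classical results. The first is the second Brauer-Thrall theorem \cite{Ba}: over an algebraically closed field of characteristic zero, a finite-dimensional algebra of infinite representation type has infinitely many non-isomorphic indecomposable modules of some fixed dimension. The second is Rosenlicht's theorem \cite{Ro}: for an action of an algebraic group on a variety, some dense invariant open subset has a geometric quotient, defined over the ground field.

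\begin{prp}\label{pr:BT}
Assume $\La$ is Krull-Schmidt. Let $\p$ be a prime such that $R/\p$ has characteristic zero and is not Henselian. Then $\La_\p/\p^n\La_\p$ has finite representation type for all $n$.
\end{prp}

\begin{proof}
Put $K=k(\p)$ and $\Gamma=\La_\p/\p^n\La_\p$, and suppose $\Gamma$ has infinite type. By ($*$) and Lemma \ref{lm:sigma}, $L=K\otimes_RR^h$ is a proper algebraic field extension of $K$. Embed it in an algebraic closure $\bar K$. A coefficient field of $R_\p/\p^nR_\p$ makes $\Gamma$ a finite-dimensional $K$-algebra.

Every indecomposable module of finite dimension over $\Gamma\otimes_K\bar K$ is a summand of $V\otimes_K\bar K$ for a unique indecomposable $\Gamma$-module $V$. Modulo its radical, $\End(V\otimes_K\bar K)$ is $\Delta_V\otimes_K\bar K$. So the isomorphism classes of indecomposable summands of $V\otimes_K\bar K$ correspond, Galois equivariantly, to the $K$-embeddings of the center $Z_V$ of $\Delta_V$ into $\bar K$. In particular, $\Gamma\otimes_K\bar K$ has infinite type. It therefore has infinitely many indecomposables of some dimension $d$.

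In the variety of $d$-dimensional representations, the indecomposables form a constructible set stable under $\mathrm{GL}_d$ and under the Galois group. By repeated use of Rosenlicht's theorem, this set is a finite union of invariant locally closed subvarieties having geometric quotients, all defined over $K$. One of the quotients has positive dimension. Hence there are an invariant locally closed set $Y$ of indecomposables and an invariant regular function $h$ on $Y$, both defined over $K$, such that $h$ has infinite image. This image is cofinite in $\bar K$. As $L\setminus K$ is infinite, some $W\in Y$ has $\lambda=h(W)\in L\setminus K$.

Let $W$ correspond to $V$ and to $\sigma:Z_V\to\bar K$. A Galois automorphism fixing $\sigma$ fixes the isomorphism class of $W$, and hence fixes $\lambda$. So $\lambda\in\sigma(Z_V)\cap L$, and $Z_V\otimes_KL$ is not a field. This contradicts ($*$).
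\end{proof}

\section{Counterexamples}
\label{sec:counter}

The examples of this section show that:
\begin{enumerate}
\item[(1)] Uniqueness of decompositions does not force semiperfect endomorphism rings if $\La$ is not semiperfect, or is not finite over its center.
\item[(2)] A Krull-Schmidt regular local ring need not be Henselian, whatever its positive dimension.
\item[(3)] Being Krull-Schmidt does not pass to nilpotent extensions.
\end{enumerate}

\begin{example}\label{ex:puninski}
The ring $\Z_{(5)}[\sqrt{-1}]$ is a principal ideal domain with two maximal ideals. Its f.g.\ modules have Krull-Schmidt decompositions, but it is not semiperfect.

Next, let $\Gamma$ be a nearly simple uniserial domain, as in \cite{Pu}. This is a non-commutative local ring over which the modules $\Gamma/a\Gamma$ with $0\neq a\in\Jac(\Gamma)$ are all isomorphic to one uniserial module $U$. By \cite{Wa}, every f.p.\ module has the form $\Gamma^r\oplus U^n$. Rank and uniform dimension determine $r$ and $n$, so decompositions are unique. However, $U\cong\Gamma/a^2\Gamma$ has an injective non-surjective endomorphism and a surjective non-injective one. Since $U$ is uniserial, their sum is an automorphism. So $\End(U)$ is not local.
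\end{example}

The next construction follows a method of Heitmann \cite{He}.

\begin{example}\label{ex:regular}
Let $T=\Q[[x_1,\dots,x_d]]$ with $d\geq1$. Enumerate the pairs in $T\times(T\setminus\{0\})$ as $(g_\alpha,h_\alpha)$ for $\alpha<2^{\aleph_0}$. We build a chain of subfields of the fraction field of $T$. Start with $K_0=\Q(x_1,\dots,x_d)$ and take unions at limit ordinals. Put $K_{\alpha+1}=K_\alpha(y_\alpha)$, where $y_\alpha\in g_\alpha+h_\alpha T$ is transcendental over $K_\alpha$. Such an element exists because $|K_\alpha|<2^{\aleph_0}$.

Let $K=\bigcup K_\alpha$ and $R=K\cap T$. Then $R$ is local, and $R/aR=T/aT$ for every non-zero $a\in R$. It follows that $R$ is noetherian and regular of dimension $d$, and that $R/\p$ is complete for every $\p\neq0$. By Theorem \ref{th:comm}, $R$ is Krull-Schmidt. Since $K$ is purely transcendental over $K_0$, it contains no square root of $1+x_1$. So $R$ is not Henselian.
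\end{example}

\begin{example}
Let $O$ be a valuation domain of any rank. By Theorem \ref{th:comm}, $O$ is always Krull-Schmidt. The ring $O[x]/(x^2)$ is Krull-Schmidt if and only if $O/\p$ is Henselian for all non-zero primes $\p$. The ring $O[x,y]/(x,y)^2$ is Krull-Schmidt if and only if $O$ is Henselian.
\end{example}

\section{Applications}
\label{sec:applications}

Our first application shows that, in dimension at least $2$, the behavior of Example \ref{ex:regular} does not occur for local rings of varieties.

\begin{cor}
Let $R$ be a local ring essentially of finite type over a field, with $\dim R\geq2$. Then over every faithful semiperfect finite $R$-algebra, some f.g.\ module has no Krull-Schmidt decomposition.
\end{cor}

\begin{proof}
By Theorems \ref{th:main} and \ref{th:noeth}, it is enough to find a prime $\p$ with $R/\p$ not unibranch. Passing to a quotient and enlarging the base field, we may assume that $R=A_\m$, where $A$ is a two-dimensional affine domain and $\m$ is maximal. Let $x,y\in A$ be a system of parameters of $R$. The fiber of $\Spec A[y/x]$ over $\m$ is an affine line. Choose two closed points on it and a third closed point where $x\neq0$.

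Any finite set of closed points of an irreducible variety of positive dimension lies on an irreducible curve (see \cite[\S1]{CP}, applied over an algebraic closure). Take such a curve through our three points. It maps birationally to a curve $\Spec A/\p$. The first two points give two distinct valuation rings of $k(\p)$ dominating $R/\p R$. So this one-dimensional domain is not unibranch.
\end{proof}

\begin{cor}
Let $R$ be a non-Henselian discrete valuation ring of characteristic zero, or one of the rings of Example \ref{ex:regular}. Let $Q$ be a finite connected quiver without oriented cycles. Then the path algebra $RQ$ is Krull-Schmidt if and only if $Q$ is a Dynkin quiver.
\end{cor}

\begin{proof}
The only prime with a non-Henselian quotient is $0$. Let $K$ be the fraction field. Since $R$ is normal, $K\otimes_RR^h$ is a field. By Gabriel's theorem, $KQ$ has finite type exactly when $Q$ is Dynkin, and in that case every indecomposable has endomorphism ring $K$. Now apply Theorem \ref{th:noeth} and Proposition \ref{pr:BT}.
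\end{proof}

We finish with non-local commutative noetherian rings. The reduced one-dimensional case is covered by \cite{LO}.

\begin{thm}
Let $A$ be a commutative noetherian ring with connected spectrum that is not local. Then all f.g.\ $A$-modules have Krull-Schmidt decompositions if and only if there is a maximal ideal $\m_0$ such that:
\begin{enumerate}
\item[(i)] Every other maximal ideal is principal.
\item[(ii)] $A_{\m_0}$ satisfies the conditions of Theorem \ref{th:comm}.
\item[(iii)] $M\oplus A\cong N\oplus A$ implies $M\cong N$ for f.g.\ modules $M,N$.
\end{enumerate}
Condition (iii) is automatic when $A$ is semilocal.
\end{thm}

\begin{proof}
The last assertion is the cancellation theorem of \cite{Ev}.

Assume decompositions are unique. Then (iii) is clear. For distinct maximal ideals we have $\m\oplus\m'\cong A\oplus(\m\cap\m')$. As $A$ is indecomposable, it is a summand of one of them, say $\m=xA\oplus Y$ with $x$ a non-zero-divisor. Then $xY\subseteq xA\cap Y=0$, so $\m=xA$. This proves (i) for a suitable $\m_0$.

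It remains to show that under (i) and (iii), uniqueness over $A$ is equivalent to uniqueness over $A_{\m_0}$. By connectedness, the localization at each maximal ideal $\pi A\neq\m_0$ is a discrete valuation ring. Moreover, every non-maximal prime lies in $\m_0$, since otherwise its closure would be a connected component missing $\m_0$. So for a f.g.\ module $M$, the kernel $t(M)$ of $M\to M_{\m_0}$ has finite length. The quotient $M/t(M)$ is free at every maximal ideal other than $\m_0$. Hence $M\cong t(M)\oplus M/t(M)$.

Modules of finite length decompose uniquely, and every f.g.\ $A_{\m_0}$-module is the localization of a f.g.\ module $M$ with $t(M)=0$. It therefore suffices to show that such modules are determined by their localization at $\m_0$.

Suppose $t(M)=t(N)=0$ and $M_{\m_0}\cong N_{\m_0}$. Then $M$ embeds in $N$ with a cokernel of finite length supported away from $\m_0$. By induction we may assume $N/M\cong A/\pi A$. Let $P$ be the pullback of $N\to A/\pi A\leftarrow A$. The projection $P\to A$ splits, so $P\cong M\oplus A$. Since $N$ is free at $\pi A$, the map $N\to A/\pi A$ lifts to $A$, so also $P\cong N\oplus\pi A\cong N\oplus A$. By (iii), $M\cong N$.
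\end{proof}

\section{Further Remarks}

Three questions are left open.
\begin{enumerate}
\item[(1)] We have made condition (d) of Theorem \ref{th:main} explicit only when $\La$ is commutative or $R$ is noetherian. A common generalization of Theorems \ref{th:comm} and \ref{th:noeth} would seem to require a substitute for finite representation type over valuation rings of arbitrary rank.
\item[(2)] We do not know whether Proposition \ref{pr:BT} holds when $R/\p$ has positive characteristic.
\item[(3)] Our arguments rely on the Henselization of a central subring, so they do not apply to arbitrary semiperfect rings. It would be interesting to know whether quasi-$\pi_\infty$-regularity, in the sense of \cite{Fi}, can replace the Henselian condition in a non-central version of Theorem \ref{th:main}. By Example \ref{ex:puninski}, such a version would have to distinguish between conditions (a) and (b).
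\end{enumerate}

\end{document}
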